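\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bc}{\mathbf c}
\newcommand{\g}{\gamma}

\title[The Kim--Lusztig character formula]{A short proof of the Kim--Lusztig character formula for unipotent representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split almost simple group over a nonarchimedean local field $K$. Kim and Lusztig expressed the character of a unipotent representation of $G(K)$ at a compact very regular element through Deligne--Lusztig multiplicities. We give a short proof, valid in every characteristic, which uses neither a quantitative form of local constancy nor resolutions on the building. We also supply terms that are missing from their formula for some groups that are not simply connected.
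\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $K$ be a nonarchimedean local field of any characteristic, and let $G$ be a $K$-split semisimple almost simple group. By a theorem of Harish-Chandra \cite{HC}, the character distribution of an irreducible admissible complex representation $V$ of $G(K)$ is given on the regular semisimple set by a locally constant function $\phi_V$. Kim and Lusztig \cite[Theorem 4.6]{KL} determined $\phi_V(\g)$ for $V$ unipotent and $\g$ compact very regular (see 1.2). The heart of their theorem is the identity
\[
\phi_V(\g)=\tr(\g,V^{U_Q}),\tag{a}
\]
where $Q$ is a parahoric subgroup containing $\g$ and $U_Q$ is its prounipotent radical. It turns the problem into one about the finite group $Q/U_Q$.

Their proof of (a) has three steps. They analyse the parahoric subgroups containing $\g$ over the maximal unramified extension of $K$. They conjugate every element of $\g U_Q$ into the torus of $\g$ by successive approximation. Finally they quote a theorem on the range of constancy of $\phi_V$ along that torus. This theorem is due to Adler and Korman \cite{AK}, under restrictions on the characteristic, and to Meyer and Solleveld \cite{MS} in general. The first of these proofs rests on Harish-Chandra descent and DeBacker's homogeneity results. The second rests on the acyclicity of Schneider--Stuhler coefficient systems on finite convex subcomplexes of the building. A note at the end of \cite{KL} records that (a) is itself a special case of results in \cite[\S\S7, 8]{MS}. The recent constancy theorem of \cite{AGKS} holds in every characteristic, but it involves an unspecified constant depending on $V$ and so does not give (a).

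We dispense with all three steps. We show directly that the trace of $\g$ on the vectors fixed by a Moy--Prasad subgroup of $U_Q$ does not depend on the subgroup. This comes down to the invertibility of one triangular matrix over the residue field. The whole proof of (a) consists of Lemma 2.2 and Proposition 4.2, and Harish-Chandra's theorem serves only to define $\phi_V$.

The ingredients have precedents. Splitting a trace according to the representations of a compact subgroup, and discarding those that $\g$ does not intertwine, goes back to Howe and Harish-Chandra. It was made quantitative by Korman \cite{Ko} and in \cite{AK}, which are closest in spirit to our argument. The way we use the depth of $V$ comes from Moy and Prasad \cite{MP1}. Lemma 2.2(b) is an analogue, over the residue field, of Harish-Chandra's submersion principle \cite{HC}; compare G.~Prasad's proof of that principle in an appendix to \cite{AD}. The arguments of \S3 are standard ones (see \cite{Mo}, \cite{MP2}, \cite[\S1]{L2}), written out to keep the proof complete.

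One point in the statement needs correcting. The character is a sum over certain conjugates of the cuspidal support of $V$ (Theorem 4.3), and \cite[Theorem 4.6(b)]{KL} retains only one of them. There is only one if $V$ is Iwahori-spherical, if $G$ is simply connected, or if $G$ is not of type $C$ or $D$. In these cases we obtain exactly the formula of \cite{KL}. In general that formula fails, as an example in 5.2 shows. Theorem 4.3 covers every $G$, $V$ and $\g$ considered in \cite[Theorem 4.6]{KL}.

\subsection{}
\emph{Notation.} We write $\cO$, $\fp$ and $\Fq$ for the valuation ring of $K$, its maximal ideal and its residue field. A regular semisimple element $\g\in G(K)$ lies in a unique maximal torus $T_\g$. It is \emph{compact very regular} if $T_\g$ splits over an unramified extension and, for each root $\beta$ of $T_\g$, the value $\beta(\g)$ is a unit whose residue is not $1$.

Fix a split maximal torus $T$, of dimension $\ell$, with normalizer $N$ and set of roots $R$. The affine roots $\psi$ are the functions $\alpha+m$ $(\alpha\in R,\ m\in\mathbb Z)$ on the apartment of $T$. We call $\alpha$ the gradient of $\psi$, and write $X_\psi\subset G(K)$ for the affine root subgroup. Fix an alcove, and let $I$ be the set of simple affine roots. Then $N(K)/T(\cO)=W'\rtimes\Omega$, where $W'$ is the affine Weyl group and $\Omega$ is the stabilizer of the alcove. The group $\Omega$ permutes $I$.

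A subset $J\subsetneq I$ determines a face $F_J$ of the alcove, with affine span $A_J$ (the zero set of $J$), a finite subgroup $W_J\subset W'$, and a parahoric subgroup $P_J$. We have $P_J/U_{P_J}=L_J(\Fq)$ for a split connected reductive group $L_J$ with Dynkin diagram $J$ and Weyl group $W_J$. The reductive quotient attached to a facet depends only on its affine span. Its group of $\Fq$-points is generated by the images of $T(\cO)$ and of the $X_\psi$ with $\psi$ vanishing on the facet. We shall use the Bruhat decomposition $G(K)=P_HN(K)P_J$ for $H,J\subsetneq I$.

\section{Compact very regular elements}

\subsection{}
Let $H\subsetneq I$, $Q=P_H$, $L=L_H$, and choose $x\in F_H$. Let $\bar T$ be the maximal torus of $L$ defined by $T$; it has the same characters and cocharacters as $T$. We recall the Moy--Prasad filtrations at $x$ (see \cite{MP1}, \cite[Chapter 13]{KP}).

For $r>0$ let $T_r$ be the group of $t\in T(K)$ such that $\mu(t)-1$ has valuation $\ge r$ for every character $\mu$. Let $Q_r$ be generated by $T_r$ and the $X_\psi$ with $\psi(x)\ge r$. For $r\ge0$ put $Q_{r+}=\bigcup_{s>r}Q_s$, so that $Q_{0+}=U_Q$. These are open normal subgroups of $Q$, they form a basis of neighbourhoods of $1$, and the jumps are discrete. There are analogous $Q$-stable lattices $\fg_r\supset\fg_{r+}$ in the Lie algebra of $G$, with $\fg_{r+1}=\fp\fg_r$. The spaces $M_r=\fg_r/\fg_{r+}$ have two standard properties.

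\smallskip
(a) \emph{The action of $Q$ on $M_r$ comes from an algebraic representation of $L$ defined over $\Fq$. Under $\bar T$, the space $M_r$ is the direct sum of one line for each $\psi$ with $\psi(x)=r$, whose weight is the gradient of $\psi$, and, if $r\in\mathbb Z$, of an $\ell$-dimensional space of weight $0$.}

\smallskip
(b) \emph{For $r>0$ there is a $Q$-equivariant isomorphism $Q_r/Q_{r+}\cong M_r$. It maps $T_r$ onto the zero weight space and, if $\psi(x)=r$, it maps $X_\psi$ onto the line of $\psi$.}

\smallskip
For a real cocharacter $\lambda$ of $T$, let $M_r^\lambda$ be the sum of the weight spaces of $M_r$ whose weight $\mu$ satisfies $\langle\mu,\lambda\rangle\ge0$.

\begin{lemma}
Let $\g\in Q$ be compact very regular, with image $\bar\g\in L(\Fq)$.

{\rm(a)} The element $\bar\g$ is regular semisimple in $L$.

{\rm(b)} For all $r$ and $\lambda$ we have $M_r=(\g-1)M_r+M_r^\lambda$.
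\end{lemma}

\begin{proof}
We may extend scalars to $\overline{\mathbb F}_q$. Choose a Borel subgroup $B\supset\bar T$ of $L$ whose roots are $\ge0$ on $\lambda$. It stabilizes $M_r^\lambda$. By the Bruhat decomposition, every Borel subgroup of $L$ is $B$-conjugate to one containing $\bar T$. Applying this to a Borel subgroup containing $\bar\g$, we get
\[
b^{-1}\bar\g b=tu,
\]
with $b\in B$, $t\in\bar T$, and $u$ in the unipotent radical of a Borel subgroup containing $\bar T$. In a suitably ordered basis of weight vectors, $tu$ acts on each $M_r$ by a triangular matrix with the same diagonal as $t$.

The $M_r$ with $0\le r<1$ are the graded pieces of $\fg_0/\fp\fg_0$, and by 2.1(a) each root occurs exactly once among their weights. So the characteristic polynomial of $\Ad(\g)$ reduces modulo $\fp$ to
\[
(X-1)^\ell\prod_{\alpha\in R}(X-\alpha(t)).
\]
Since $\g$ is compact very regular, $1$ is a root of this reduction of multiplicity exactly $\ell$. Hence $\alpha(t)\ne1$ for all $\alpha\in R$. This applies in particular to the roots of $L$, so $tu$ is regular semisimple. This proves (a).

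Now delete the rows and columns of weight $0$ from the matrix of $tu-1$ on $M_r$. What remains is triangular with diagonal entries $\alpha(t)-1\ne0$, hence invertible. Therefore $M_r=(tu-1)M_r+M_r^{\bar T}$. Applying $b$ gives
\[
M_r=(\bar\g-1)M_r+bM_r^{\bar T}.
\]
As $bM_r^{\bar T}\subset bM_r^\lambda=M_r^\lambda$, this proves (b).
\end{proof}

\subsection{}
Every compact very regular element $\g$ is $G(K)$-conjugate to an element of some $P_H$. Indeed, let $K'$ be a finite unramified extension splitting $T_\g$. Since $G$ is semisimple, every character of $T_\g$ takes a unit value at $\g$. So $\g$ lies in the parahoric subgroup of $G(K')$ attached to any point of the apartment of $T_\g$. The finite group $\operatorname{Gal}(K'/K)$ fixes a point of this apartment, and that point gives a parahoric subgroup of $G(K)$ containing $\g$.

\section{Recollections on unipotent representations}

\subsection{}
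We use three facts about a split connected reductive group $L$ over $\Fq$.

\smallskip
(a) \emph{Each irreducible representation of $L(\Fq)$ occurs in a representation parabolically induced from an irreducible cuspidal representation of a standard Levi subgroup. This Levi subgroup is unique up to the Weyl group. If the cuspidal representation is unipotent, so is every constituent of the induced one.} See \cite[Chapters 9, 12]{Ca}.

\smallskip
(b) \emph{If $L(\Fq)$ has a cuspidal unipotent representation, then each simple factor of $L$ is exceptional, or of type $B_n$ or $C_n$ with $n=s^2+s$, or of type $D_n$ with $n=4s^2$. If at most one factor is exceptional, each such representation is fixed by all $\Fq$-automorphisms of $L$.} The list is Lusztig's (\cite{L1}, \cite[13.7]{Ca}). For the last assertion, recall that unipotent representations come from the adjoint group. A product of classical factors has at most one that is cuspidal, and the graph automorphism of $E_6$ fixes all of them \cite[Theorem 2.5]{Ma}.

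\smallskip
(c) \emph{Let $s\in L(\Fq)$ be regular semisimple, and let $R_s$ be the Deligne--Lusztig virtual representation attached to the maximal torus containing $s$ and to its trivial character. For any unipotent representation $\rho$, the trace $\tr(s,\rho)$ equals the multiplicity $(\rho:R_s)$.} See \cite[7.9]{DL}.

\subsection{}
Fix $J\subsetneq I$ and an irreducible cuspidal unipotent representation $E$ of $L_J(\Fq)$, viewed as a representation of $P_J$. Let $V$ be an irreducible admissible representation of $G(K)$ whose restriction to $P_J$ contains $E$. The representations $V$ that arise in this way are, by definition, the unipotent ones.

Let $J'$ lie in the orbit $\Omega J$. Any $n\in N(K)$ with $nA_J=A_{J'}$ induces an isomorphism $L_J\to L_{J'}$ and carries $E$ to a cuspidal unipotent representation $E_{J'}$. By 3.1(b) this does not depend on $n$, since $J$ has at most one exceptional component. Let $\cH^{J'}$ be the endomorphism algebra of the representation of $G(K)$ compactly induced from $(P_{J'},E_{J'})$. It is an extended affine Hecke algebra \cite{L2}, and by Frobenius reciprocity it acts on $\Hom_{P_{J'}}(E_{J'},V)$.

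Let $Q=P_H$ and suppose that $J'\subset H$. Then $\cX_{J'}=\Ind_{P_{J'}}^Q E_{J'}$ is the representation of $L_H(\Fq)$ parabolically induced from $E_{J'}$. By induction in stages, $\cH^{J'}_H=\End_Q(\cX_{J'})$ is a subalgebra of $\cH^{J'}$. Its simple modules $D$ correspond to the irreducible constituents $[D]$ of $\cX_{J'}$ through $D=\Hom_Q(\cX_{J'},[D])$. Restrict the $\cH^{J'}$-module above to $\cH_H^{J'}$ and decompose it into simple modules:
\[
\Hom_{P_{J'}}(E_{J'},V)=\Hom_Q(\cX_{J'},V^{U_Q})=\bigoplus_i D_i^{J'}.
\]
Schur's lemma gives the following.

\smallskip
(a) \emph{The representation $\bigoplus_i[D_i^{J'}]$ is isomorphic to the sum of those isotypic components of $V^{U_Q}$ whose type occurs in $\cX_{J'}$.}

\begin{lemma}
Let $J,J'\subsetneq I$, and suppose that $L_J(\Fq)$ has a cuspidal unipotent representation. If $wA_J=A_{J'}$ for some $w\in W'$, then $J'=J$.
\end{lemma}

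\begin{proof}
Each facet is $W'$-conjugate to $F_S$ for a unique $S\subsetneq I$, called its type. The facets $F_J$ and $w^{-1}F_{J'}$ are open in $A_J$. A generic segment joins them through a chain of such facets, in which neighbours share a face of codimension one. It suffices to show that if one of two neighbours has type $J$, so has the other.

Acting by $W'$, we may assume that the first is $F_J$. The common face is then $F_{J\cup\{i\}}$ for some $i$. The second facet is opposite to $F_J$ along this face, so it has type $-w_0(J)$, where $w_0$ is the longest element of $W_{J\cup\{i\}}$. If $-w_0$ moved $i$, the component of $J\cup\{i\}$ containing $i$ would be of type $A_n$ $(n\ge2)$, $D_n$ ($n$ odd) or $E_6$. Deleting $i$ would leave a component of $J$ of type $A$ or $D_5$, contrary to 3.1(b). Thus $-w_0(J)=J$.
\end{proof}

\begin{proposition}
In the setting of 3.2, for any $Q=P_H$ we have
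\[
V^{U_Q}\cong\bigoplus_{J'\in\Omega J,\ J'\subset H}\ \bigoplus_i\,[D_i^{J'}].
\]
\end{proposition}

\begin{proof}
By 3.2(a) we must show that each irreducible constituent $\rho$ of $V^{U_Q}$ occurs in exactly one of the $\cX_{J'}$. If it occurs for both $J'$ and $J''$, then 3.1(a) gives $w\in W_H$ with $wA_{J'}=A_{J''}$. So $J'=J''$ by Lemma 3.3.

For existence, 3.1(a) gives a subset $J'\subset H$ and an irreducible cuspidal representation $E'$ of $L_{J'}(\Fq)$ occurring in $\rho|_{P_{J'}}$. We must show that $J'\in\Omega J$ and $E'\cong E_{J'}$. View $E$ as a subspace of $V$, and choose a $P_{J'}$-equivariant surjection $f:V\to E'$. Since $V$ is irreducible and $G(K)=P_{J'}N(K)P_J$, we have $f(nE)\ne0$ for some $n\in N(K)$. Take $y\in nF_J$ and $z\in F_{J'}$.

The groups $X_\psi$ with $\psi(z)=0<\psi(y)$ act trivially on $nE$, hence on $f(nE)$. Their images generate the unipotent radical of a parabolic subgroup of $L_{J'}(\Fq)$. As $E'$ is cuspidal, there is no such $\psi$. Likewise, the groups $X_\psi$ with $\psi(y)=0<\psi(z)$ act trivially on $E'$, so $f|_{nE}$ factors through their coinvariants. As $nE$ is cuspidal, there is no such $\psi$ either.

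Hence the same affine roots vanish at $y$ and at $z$, that is, $nA_J=A_{J'}$. Write the image of $n$ in $W'\rtimes\Omega$ as $w\omega$. Lemma 3.3, applied to $\omega(J)$, gives $J'=\omega(J)$. Finally, $f:nE\to E'$ commutes with $T(\cO)$ and with the $X_\psi$ such that $\psi(z)=0$. So it is a nonzero map between irreducible representations of $L_{J'}(\Fq)$, and $E'\cong E_{J'}$.
\end{proof}

\section{The character formula}

\subsection{}
Let $\g$ be a compact very regular element of $Q=P_H$. By 2.3 this is no loss of generality, and any $H$ with $\g\in P_H$ is allowed. We keep the notation of 2.1. By Lemma 2.2(a), $\bar\g$ is regular semisimple in $L_H$. The maximal torus containing it is classified by a conjugacy class $\bc$ of $W_H$, and we write $R^H_\bc$ for the virtual representation $R_{\bar\g}$ of 3.1(c).

The next result does not use \S3, and $V$ need not be unipotent.

\begin{proposition}
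Let $V$ be an irreducible admissible representation of $G(K)$ with $V^{U_P}\ne0$ for some $P=P_J$. Then $\phi_V(\g)=\tr(\g,V^{U_Q})$.
\end{proposition}

\begin{proof}
We first show that, for every $r>0$,
\[
\tr(\g,V^{Q_{r+}})=\tr(\g,V^{Q_r}).\tag{a}
\]
Write $V^{Q_{r+}}=\bigoplus_\chi V_\chi$, where $\chi$ runs over the characters of the finite abelian group $Q_r/Q_{r+}=M_r$. The summand for $\chi=1$ is $V^{Q_r}$. Since $\g$ permutes the summands, only the characters fixed by $\g$ contribute to the trace. So let $\chi$ be fixed by $\g$, with $V_\chi\neq0$. It suffices to show that $\chi=1$.

As $V$ is irreducible and $G(K)=QN(K)P$, the spaces $hnV^{U_P}$ with $h\in Q$ and $n\in N(K)$ span $V$. The $Q_r$-equivariant projection $V\to V_\chi$ is nonzero on one of them. Conjugating $\g$ and $\chi$ by $h^{-1}$, we may assume that $h=1$. Then $V_\chi$ contains a nonzero vector fixed by $Q_r\cap nU_Pn^{-1}$, so $\chi$ is trivial on this group.

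Take $y\in nF_J$ and put $\lambda=y-x$. The group $nU_Pn^{-1}$ contains $T_r$ and every $X_\psi$ with $\psi(y)>0$. If $\psi(x)=r$ and the gradient of $\psi$ is $\ge0$ on $\lambda$, then $\psi(y)\ge r>0$. Hence, by 2.1(b), $\chi$ is trivial on $M_r^\lambda$. Being fixed by $\g$, it is also trivial on $(\g-1)M_r$. By Lemma 2.2(b), $\chi=1$. This proves (a).

The filtration has finitely many jumps in any bounded interval, so (a) gives $\tr(\g,V^{Q_{r+}})=\tr(\g,V^{U_Q})$ for all $r\ge 0$. For large $r$ the coset $\g Q_{r+}$ consists of regular semisimple elements and $\phi_V$ is constant on it. Evaluating the character distribution on the characteristic function of this coset gives $\phi_V(\g)=\tr(\g,V^{Q_{r+}})$, and the proposition follows.
\end{proof}

\begin{theorem}
Let $J$, $E$, $V$ be as in 3.2, and let $\g$, $H$, $\bc$ be as in 4.1. Then
\[
\phi_V(\g)=\sum_{J'\in\Omega J,\ J'\subset H}\ \sum_i\,([D_i^{J'}]:R^H_\bc)\ \in\ \mathbb Z.
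\]
In particular:

{\rm(a)} If $J$ is contained in none of the sets $\omega(H)$, $\omega\in\Omega$, then $\phi_V(\g)=0$.

{\rm(b)} If $J\subset H$ and no other member of $\Omega J$ is contained in $H$, then
\[
\phi_V(\g)=\sum_i([D_i^J]:R^H_\bc).
\]
\end{theorem}

\begin{proof}
By Proposition 4.2, $\phi_V(\g)=\tr(\bar\g,V^{U_Q})$. By Proposition 3.4 this is the sum of the traces of $\bar\g$ on the $[D_i^{J'}]$. These representations are unipotent by 3.1(a), so 3.1(c) gives the formula. The sum over $J'$ is empty in case (a) and has one term in case (b).
\end{proof}

\section{Examples and comments}

\subsection{}
Parts (a) and (b) of Theorem 4.3 are the two parts of \cite[Theorem 4.6]{KL}, except that there (b) is asserted for all $H\supset J$. Our extra condition is automatic if $J$ is $\Omega$-stable, for instance if $J=\emptyset$ or $G$ is simply connected. It is also automatic if $J$ is a maximal proper subset of $I$, since then $H=J$.

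Outside types $C$ and $D$, one of these two cases always occurs, by 3.1(b). In type $A$ we have $J=\emptyset$, and in types $G_2,F_4,E_8$ we have $\Omega=1$. In type $B$, a nonmaximal $J$ contains both or neither of the two nodes that $\Omega$ can move. In types $E_6$ and $E_7$, a nonmaximal $J$ is empty or is the only subdiagram of its type ($D_4$ or $E_6$).

\subsection{}
The extra condition cannot be dropped. Let $G$ be adjoint of type $C_4$ and let $q\ge3$. Number the nodes of $I$ as $0,\dots,4$ along the diagram, so that the nontrivial element $\omega\in\Omega$ acts by $i\mapsto4-i$. Take $J=\{0,1\}$ and $H=\{0,1,3,4\}$. Then $L_H$ has type $C_2\times C_2$, and both $J$ and $\omega(J)$ lie in $H$. Let $E=\theta$ be the cuspidal unipotent representation of type $C_2$, and let $\St$ be the Steinberg representation of that type.

The stabilizer of $J$ in $\Omega$ is trivial. By \cite[\S1]{L2}, $\cH^J$ is then an Iwahori--Hecke algebra with three standard generators, indexed by $2,3,4$, and the last two generate $\cH^J_H$. Moreover its simple modules correspond to the irreducible $V$ containing $E$. Let $V$ correspond to the character sending each generator to $-1$. There is a single $D_i^J$, and it gives the representation $\theta\boxtimes\St$. Conjugating by $\omega$, we see that $\omega(J)$ contributes $\St\boxtimes\theta$.

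The Coxeter torus of $Sp_4(\Fq)$ is cyclic of order $q^2+1$. As $q\ge3$, it has two elements whose eight eigenvalues are all distinct. Lift this pair to the parahoric subgroup of $Sp_8(K)$ with reductive quotient $Sp_4\times Sp_4$, and let $\g\in P_H$ be the image of the lift. Then $\g$ is compact very regular and $\bc$ is the Coxeter class of $W_H$. This class is elliptic, so $H$ is a subset of the kind prescribed in \cite[4.1]{KL}.

Both $\theta$ and $\St$ have multiplicity $1$ in the Deligne--Lusztig representation of the Coxeter torus of type $C_2$. Hence $\phi_V(\g)=2$, whereas \cite[Theorem 4.6(b)]{KL} gives $1$. The discrepancy arises in \cite[3.5(a)]{KL}. There two parabolic subgroups of $L_H$ of the same rank, each carrying a cuspidal unipotent representation, are taken to be conjugate. This can fail when $L_H$ has more than one simple factor.

\subsection{}
The proof of the equality 4.2(a) uses $\g$ only through $\bar\g$. So for every $\g'\in\g U_Q$ and every $r\ge0$ we have $\tr(\g',V^{Q_{r+}})=\tr(\g,V^{U_Q})$. The characteristic functions of the cosets $\g'Q_{r+}$ span the test functions supported in $\g U_Q$, so the character distribution is constant on $\g U_Q$. Thus the constancy that \cite{KL} derives from \cite{AK} and \cite{MS} is a consequence of our argument, and this consequence does not depend on \cite{HC}.

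\end{document}
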